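\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,parskip}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newcommand{\pf}{\textbf{Proof: }}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kC}{\mathcal{C}}
\newcommand{\kP}{\mathcal{P}}
\newcommand{\hY}{\widehat{Y}}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}
\begin{center}
\textbf{GRAPHS OF PARABOLIC SUBGROUPS OF ARTIN GROUPS\\ OF TYPE $D$ ARE HYPERBOLIC}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The graph of irreducible parabolic subgroups of a spherical Artin group generalises the curve graph of a punctured disc, and is conjectured to be Gromov hyperbolic. We prove the conjecture for type $D_n$, the last infinite family in which it was open, and prove its analogue for the braid groups of the complex reflection groups $G(e,e,n)$ with $n\geq4$. In type $D_n$ we also show that every element either acts loxodromically on this graph or has a power which fixes a vertex.
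\end{abstract}

\section{Introduction}
In this paper, we prove that a graph attached to the Artin group of type $D_n$ is hyperbolic. A subgroup of an Artin group $A$ is \textit{parabolic} when it is conjugate to a subgroup generated by some of the standard generators, and is \textit{irreducible} when these generators span a connected subdiagram. If $A$ has spherical type, an irreducible parabolic subgroup $P$ has an infinite cyclic centre $\langle z_P\rangle$. Cumplido, Gebhardt, Gonz\'alez-Meneses and Wiest \cite{CGGW} introduced the graph $\kP(A)$ whose vertices are the proper irreducible parabolic subgroups, with $P$ and $Q$ adjacent when $z_P$ and $z_Q$ commute. They conjectured that it is hyperbolic.

For braid groups, $\kP(A)$ is a curve graph and the conjecture is the theorem of Masur and Minsky \cite{MM}. Calvez and Cisneros de la Cruz \cite{CC} proved it in type $B_n$, and treated two affine families, by comparison with graphs of curves. The additional length graph of Calvez and Wiest \cite{CW1} has been used to show that $\kP(A)$ has infinite diameter (see \cite{AC,CW2}), but hyperbolicity remained open. More recently, Gonz\'alez-Meneses and Marin \cite{GM} extended both the graph and the conjecture to braid groups of complex reflection groups.

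The groups of type $D_n$ have several topological descriptions. Perron and Vannier \cite{PV} embedded them in mapping class groups, Allcock \cite{Allcock} related them to orbifold braid groups, and Crisp and Paris \cite{CP} studied them as extensions of braid groups by free groups. The group of type $D_4$ is special, since its central quotient is itself a pure mapping class group \cite{Soroko}. As far as we know, the conjecture was not known for any $D_n$ with $n\geq5$.

Parts of our argument resemble Page's classification \cite{Page} of the thick subcategories generated by string objects over a gentle algebra. He follows an arc to its first crossing, resolves that crossing, and repeats until the generators no longer cross. The subcategory is then recorded by the paths which the non-crossing configuration generates. In our setting, a parabolic subgroup is recorded by a simple curve together with a group of loops which do not cross it, and paths between such data are built by resolving first crossings. For pairs of arcs, these resolutions are the unicorn arcs of Hensel, Przytycki and Webb \cite{HPW}.

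The obstacle in type $D_n$ is that the base point of our loops may pass through the cone points of an orbifold. The curves which record two parabolic subgroups then have no preferred relative position in which to resolve crossings. We overcome this by lifting one geodesic at a time to the punctured surface, where the surgery can be carried out.

We begin, in Section 2, by recalling the groups and the results that we cite. In Section 3, we assemble trees dual to curves into two graphs, $Y$ for the orbifold and $Y^\circ$ for the punctured surface, and we define subgraphs called ladders. Ladders and their median sections come from the work of Mitra \cite{Mitra}, Mosher \cite{Mosher}, and Mj and Sardar \cite{MS} on group extensions. In Section 4, we show by resolving crossings that $Y^\circ$ is hyperbolic. That statement is due to G\"ultepe, Leininger and Pho-On \cite{GLP}, and we give a short direct proof. Section 5 contains the main new step: the ladder over any geodesic in $Y$ lifts isomorphically to $Y^\circ$.

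\begin{thm}[Theorem~\ref{Yhyp}]
The graph $Y$ is hyperbolic.
\end{thm}

Section 6 identifies a cone-off of $Y$ with $\kP(A)$, up to quasi-isometry. This gives our main result, in which $e=2$ is the Artin group of type $D_n$.

\begin{thm}[Theorem~\ref{main}]\label{intromain}
Let $n\geq4$ and $e\geq2$, and let $A$ be the braid group of $G(e,e,n)$. Then $\kP(A)$ is connected and hyperbolic.
\end{thm}

\begin{remark}
The Perron--Vannier embedding gives a map from $\kP(A)$ to a curve graph. For $e=2$ and $n\geq5$ it is not a quasi-isometric embedding, so Theorem~\ref{intromain} does not follow from \cite{MM} by this route (see Example~\ref{exm1}).
\end{remark}

We conclude with a Nielsen--Thurston classification in type $D_n$.

\begin{thm}[Theorem~\ref{NT}]
Let $A$ be the Artin group of type $D_n$, with $n\geq4$, and let $g\in A$. Either a non-zero power of $g$ normalises a proper irreducible parabolic subgroup, or $g$ acts loxodromically on $\kP(A)$.
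\end{thm}

\begin{remark}
Among irreducible spherical Artin groups of rank at least three, the conjecture of \cite{CGGW} is now reduced to the six types $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ and $H_4$. We do not treat these, the exceptional complex reflection groups, or $G(e,e,3)$.
\end{remark}

\section{Background}
This section fixes notation and states the results which we use without proof.

\subsection{Hyperbolic graphs}
Edges have length one. A connected graph is $\delta$-hyperbolic if its geodesic triangles are $\delta$-slim. An isometry is loxodromic if its orbits are quasi-isometrically embedded copies of $\ZZ$. Pseudo-Anosov mapping classes act loxodromically on curve graphs \cite[Proposition 4.6]{MM}.

\begin{thm}\cite[Proposition 3.1]{Bowditch}\label{guess}
Let $X$ be a connected graph and $h\geq0$. Suppose that each pair of vertices $p,q$ lies in a connected subgraph $L(p,q)$ such that
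\begin{enumerate}
\item[i)] $L(p,q)$ has diameter at most $h$ whenever $d(p,q)\leq1$;
\item[ii)] $L(p,q)$ lies in the $h$-neighbourhood of $L(p,r)\cup L(r,q)$ for all $p,q,r$.
\end{enumerate}
Then $X$ is hyperbolic.
\end{thm}

\begin{thm}\cite[Proposition 2.6]{KR}\label{cone}
Coning off a family of uniformly quasiconvex connected subgraphs of a hyperbolic graph produces a hyperbolic graph.
\end{thm}

\subsection{The groups and their parabolic subgroups}
Fix $n\geq4$ and $e\geq2$. Let $S=\mathbb{C}\setminus\{1,\dots,n\}$, a sphere with the $n+1$ punctures $1,\dots,n,\infty$. Let $O$ be the orbifold $\mathbb{C}$ with cone points of order $e$ at $1,\dots,n$. From now on $B_n=\langle\sigma_1,\dots,\sigma_{n-1}\rangle$ denotes the braid group on $n$ strands. We represent braids by homeomorphisms supported in a large disc, and choose a base point $*$ outside this disc.

The group $\Pi^\circ=\pi_1(S,*)$ is free on the standard loops $u_1,\dots,u_n$. The orbifold fundamental group of $O$ is $\Pi=\langle u_1,\dots,u_n\mid u_1^e,\dots,u_n^e\rangle$. Braids act on both, and we put
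\[\Gamma^\circ=\Pi^\circ\rtimes B_n,\qquad \Gamma=\Pi\rtimes B_n,\qquad A=\ker(\Gamma\rightarrow\ZZ/e),\]
where the last map sends each $u_i$ to $1$ and each braid to $0$.

The group $A$ is the braid group of $G(e,e,n)$. Indeed, putting $w_i=z_i^e$ and $y=z_1\cdots z_n$ identifies the space of regular orbits with the space of configurations $\{w_1,\dots,w_n\}$ equipped with a solution of $y^e=\prod w_i$. If the origin is allowed to move, this becomes the bundle over the configuration space whose fibre is the curve
\[\Sigma:\quad y^e=\textstyle\prod_i(w_i-w).\]
Here $\Sigma$ is the cover of $O$ with group $\Pi\cap A$, and the bundle has fundamental group $\pi_1(\Sigma)\rtimes B_n=A$. For $e=2$, the group $A$ is the Artin group of type $D_n$ with standard generators $u_1\sigma_1u_1,\sigma_1,\dots,\sigma_{n-1}$, and conjugation by $u_1$ exchanges the first two of these \cite{Allcock,CP}.

Let $B_k=\langle\sigma_1,\dots,\sigma_{k-1}\rangle$, $\Pi_k=\langle u_1,\dots,u_k\rangle$ and $A_k=A\cap(\Pi_k\rtimes B_k)$. The proper irreducible parabolic subgroups of $A$ are the $\Gamma$-conjugates of
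\begin{equation}\label{list}
B_k\quad(2\leq k\leq n)\qquad\text{and}\qquad A_k\quad(2\leq k\leq n-1,\ (e,k)\neq(2,2)).
\end{equation}
For $e=2$ this is read off from the Dynkin diagram. In general, parabolic subgroups are defined in \cite{GM} as local fundamental groups. The two families arise when $k$ of the $w_i$ collide away from the origin and at the origin respectively. Each group $P$ in the list has an infinite cyclic centre \cite{BMR}. We write $z_P$ for a generator of it and define $\kP(A)$ as in the introduction.

\subsection{Curves and trees}
Let $\kC$ be the curve graph of $S$, which is connected since $n\geq4$. By a \textit{multicurve} we mean a vertex or an edge of $\kC$, that is, one curve or two disjoint curves.

Fix a complete finite-area hyperbolic structure on $O$. Let $\HH$ be its universal cover and $\Omega\subset\HH$ the preimage of the cone points. The universal cover $\widetilde S$ of $S$ covers $\HH\setminus\Omega$. The groups $\Gamma$ and $\Gamma^\circ$ act on $\HH$ and $\widetilde S$, up to isotopy, by lifts of braids.

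The preimage of a multicurve $\mu$ in $\HH$ is a locally finite union of disjoint lines. We call its complementary regions \textit{pieces}. They are the vertices of the dual tree $T_\mu$. In the same way we obtain a tree $T^\circ_\mu$ from $\widetilde S$, and a simplicial map $T^\circ_\mu\rightarrow T_\mu$. If $c$ is a component of $\mu$, there are collapse maps $T_\mu\rightarrow T_c$ and $T^\circ_\mu\rightarrow T^\circ_c$. They send segments onto segments, so they preserve medians of triples.

Every curve $c\in\kC$ is represented by a simple closed geodesic which misses the cone points, with one exception. If $e=2$ and $c$ surrounds exactly two cone points, the geodesic degenerates to a segment joining them. We then represent $c$ by the bo\-un\-dary of a thin neighbourhood of this segment. The pieces over this neighbourhood are called \textit{strips}. A strip has two boundary lines, with the same end points, and its stabiliser in $\Pi$ is infinite dihedral. Apart from such pairs, distinct lines over $c$ have no end point in common. Disjoint curves have disjoint representatives of this kind.

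Put $S_*=S\setminus\{*\}$. The group $\Gamma^\circ$ acts on the curves of $S_*$, with $\Pi^\circ$ acting by pushing $*$. A curve in $S_*$ is \textit{surviving} if it is still essential in $S$, which means that each side contains at least two punctures of $S$. Every other essential curve in $S_*$ surrounds $*$ and one puncture of $S$.

\begin{thm}\cite[Section 7]{KLS}\label{KLS}
Fix a lift of $*$ to $\widetilde S$. For each multicurve $\mu$, taking the piece which contains this lift gives a bijection from the multicurves in $S_*$ whose components map bijectively to those of $\mu$ onto the vertices of $T^\circ_\mu$. These bijections are equivariant and compatible with the collapse maps. Two distinct curves of $S_*$ over the same curve $c$ are disjoint if and only if their vertices in $T^\circ_c$ are adjacent.
\end{thm}

\section{Preliminaries}
\subsection{Graphs of pieces}
\begin{defn}
The graph $Y$ is the disjoint union of the trees $T_c$, for $c\in\kC$, with the following additional edges. If $c\neq c'$ are disjoint, then $v\in T_c$ is joined to $v'\in T_{c'}$ whenever some vertex of $T_{c\cup c'}$ collapses to both. We call such a vertex a \textit{witness} of the edge. The graph $Y^\circ$ is defined in the same way from the trees $T^\circ_\mu$.
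\end{defn}

Both graphs are connected, and there are natural simplicial maps $Y^\circ\rightarrow Y\rightarrow\kC$. By Theorem~\ref{KLS}, $Y^\circ$ is the subgraph of the curve graph of $S_*$ spanned by the surviving curves.

\subsection{Sections and ladders}
Everything in this subsection applies equally to $Y$ and $Y^\circ$.

\begin{defn}
A \textit{section} $s$ is a choice of a vertex $s_\mu\in T_\mu$ for every multicurve $\mu$, compatible with the collapse maps. The \textit{ladder} $\Lambda(s,t)$ of two sections is the full subgraph of $Y$ spanned by the segments $[s_c,t_c]\subset T_c$, for $c\in\kC$.
\end{defn}

We identify a section $s$ with the subgraph $\Lambda(s,s)$. The map $c\mapsto s_c$ is simplicial and is a right inverse to $Y\rightarrow\kC$. Hence every section is an isometrically embedded copy of $\kC$. Since collapse maps preserve medians, the median of three sections, taken in each tree, is again a section.

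\begin{lem}\label{ladder}
The ladder $\Lambda(s,t)$ is connected and isometrically embedded. Each of its edges between $T_c$ and $T_{c'}$ has a witness on the segment $[s_{c\cup c'},t_{c\cup c'}]$.
\end{lem}

\pf Send each vertex $v\in T_\mu$ to the median $\rho(v)$ of $s_\mu$, $t_\mu$ and $v$. This map commutes with collapses. Hence, if $w$ witnesses an edge between $v$ and $v'$, then $\rho(w)$ witnesses an edge between $\rho(v)$ and $\rho(v')$. Adjacent vertices of a tree $T_c$ are sent to equal or adjacent vertices. So $\rho$ is a $1$-Lipschitz retraction of $Y$ onto $\Lambda(s,t)$, and both statements follow.\qed

\subsection{Points and cusps}
Call $x\in\HH\setminus\Omega$ \textit{generic} if it lies on none of the countably many geodesics which represent curves. Taking the pieces which contain $x$, with strips chosen thin enough to miss it, gives a section $s^x$ of $Y$. Every vertex which is not a strip lies on such a section. Similarly, a cusp $\xi\in\partial\HH$ gives a section $s^\xi$, whose pieces are those containing a small horoball at $\xi$.

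\begin{defn}
The graph $\hY$ is obtained from $Y$ by adding one vertex for each cusp $\xi$, joined to every vertex of $s^\xi$.
\end{defn}

The group $\Gamma$ acts on $Y$ and on $\hY$.

\section{Resolving crossings}
In this section we work on $S_*$. We represent surviving curves by geodesics for some hyperbolic metric, so that disjoint classes have disjoint representatives.

Two surviving curves are \textit{close} if their distance in $Y^\circ$ is bounded by a constant depending only on $n$. For each $m$, there are finitely many orbits of pairs of curves with intersection number at most $m$ under the pure mapping class group of $S_*$. As $Y^\circ$ is connected, surviving curves with bounded intersection number are close.

An \textit{arc} will be an oriented embedded arc in $S_*$ joining two distinct punctures of $S$. For an arc $a$, let $\partial a$ be the boundary of a thin neighbourhood of $a$ and its end points. This is a surviving curve. If $a$ misses a surviving curve $c$, then $\partial a$ is equal or adjacent to $c$. Each puncture of $S$ is the starting point of an arc which misses $c$, because each side of $c$ contains at least two punctures of $S$.

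\begin{defn}
Let $a$ and $b$ be arcs in general position which start at distinct punctures $\alpha$ and $\beta$. Suppose that $x$ is a crossing such that the initial segments $a[\alpha,x]$ and $b[\beta,x]$ meet only at $x$. The arc $a[\alpha,x]\cup b[\beta,x]$ is called a \textit{resolution} of $(a,b)$.
\end{defn}

\begin{lem}\label{chain}
For every resolution $r$ of $(a,b)$, the curve $\partial r$ is joined to $\partial b$, and to $\partial a$, by a sequence of curves $\partial r'$ in which each $r'$ is a resolution of $(a,b)$ and consecutive terms are close. If there is no resolution, then $\partial a$ and $\partial b$ are close.
\end{lem}

\pf Let $r$ be the resolution at $x$, and follow $b$ beyond $x$. If it does not meet $a[\alpha,x]$ again, then $r$ and $b$ lie in the union of two embedded arcs with one crossing. So $\partial r$ and $\partial b$ have bounded intersection number, and are close.

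Otherwise, let $x'$ be the next point of $b$ on $a[\alpha,x]$. There is a resolution $r'$ at $x'$. Both $r$ and $r'$ lie in $a[\alpha,x]\cup b[\beta,x']$, a union of two embedded arcs with two crossings, so $\partial r$ and $\partial r'$ are close. Repeating this, we reach $\partial b$. The argument for $\partial a$ is symmetric.

Finally, the first crossing along $b$ always gives a resolution. So if there is none, then $a$ and $b$ have disjoint interiors.\qed

\begin{lem}\label{third}
Let $r$ be a resolution of $(a,b)$. Let $f$ be an arc, in general position with $a$ and $b$, which starts at a puncture $\varphi\notin\{\alpha,\beta\}$. Then $\partial r$ is close to $\partial f$, or to $\partial r'$ for a resolution $r'$ of $(a,f)$ or of $(f,b)$.
\end{lem}

\pf If $f$ does not cross $r$, then $\partial r$ is close to $\partial f$. Otherwise, let $x'$ be the first crossing of $f$ with $r$. By symmetry we may suppose that $x'\in a[\alpha,x]$. Then $r'=a[\alpha,x']\cup f[\varphi,x']$ is a resolution of $(a,f)$. The union $r\cup r'$ is an embedded tripod, so $\partial r$ and $\partial r'$ are close.\qed

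\begin{thm}\label{upstairs}
The graph $Y^\circ$ is hyperbolic.
\end{thm}

\pf Let $c$ and $c'$ be surviving curves. Consider all pairs $(a,b)$ of arcs in general position, with distinct starting points, such that $a$ misses $c$ and $b$ misses $c'$. Let $R(c,c')$ consist of $c$, $c'$ and all the curves $\partial a$, $\partial b$ and $\partial r$, where $r$ is a resolution of such a pair. By Lemma~\ref{chain}, a neighbourhood $L(c,c')$ of $R(c,c')$ of uniform radius is connected. We check the conditions of Theorem~\ref{guess}. The curves $\partial a$ and $\partial b$ are within distance one of $c$ and $c'$, so we need only consider a resolution $r$ of some pair $(a,b)$.

Suppose that $c$ and $c'$ are equal or disjoint. Two components of their complement are discs, and these together contain at least four punctures of $S$. So one of the discs contains an arc $f$ which starts at a puncture other than $\alpha$ and $\beta$. A resolution of $(a,f)$ misses $c$, and a resolution of $(f,b)$ misses $c'$. By Lemma~\ref{third}, $\partial r$ is close to $c$ or to $c'$. This proves condition i).

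Now let $c''$ be any surviving curve. Choose an arc $f$ which misses $c''$ and starts at a puncture other than $\alpha$ and $\beta$. By Lemma~\ref{third}, $\partial r$ is close to $R(c,c'')\cup R(c'',c')$. This proves condition ii).\qed

\section{Lifting paths}
The map $Y^\circ\rightarrow Y$ identifies many vertices, and a triangle in $\HH$ which surrounds a point of $\Omega$ does not lift to $\widetilde S$. However, a single geodesic does lift, and we now show that nothing is lost when it does.

Let $x,y\in\HH$ be generic. Let $\gamma$ be the geodesic segment from $x$ to $y$, modified by a small detour to the left of each point of $\Omega$ which it meets. Choose a lift $\gamma^\circ$ of $\gamma$ to $\widetilde S$. The pieces of $\widetilde S$ which contain its end points define sections $s^\circ$ and $t^\circ$ of $Y^\circ$. These do not depend on the widths of the strips, provided that the strips miss $x$ and $y$.

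\begin{lem}\label{lift}
The map $Y^\circ\rightarrow Y$ restricts to an isomorphism $\Lambda(s^\circ,t^\circ)\rightarrow\Lambda(s^x,s^y)$. In particular, it preserves distances between vertices of $\Lambda(s^\circ,t^\circ)$.
\end{lem}

\pf Fix a multicurve $\mu$. The geodesic segment $[x,y]$ meets only finitely many of the geodesics over $\mu$, and crosses each of these once. Choose the strips so thin that $[x,y]$ meets a strip only when it crosses its central geodesic, and does so in one interval. Then make the detours so small that they miss the lines over $\mu$. These choices do not change the homotopy class of $\gamma$ in $\HH\setminus\Omega$.

Now $\gamma$ crosses each line over $\mu$ at most once. So the pieces through which it passes form the segment $[s^x_\mu,s^y_\mu]$ of $T_\mu$. The pieces through which $\gamma^\circ$ passes form a path in $T^\circ_\mu$ which maps, edge by edge, onto this segment. This path cannot backtrack, because its image does not. Hence it is the segment $[s^\circ_\mu,t^\circ_\mu]$, and it maps isomorphically onto $[s^x_\mu,s^y_\mu]$.

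These isomorphisms commute with the collapse maps. By Lemma~\ref{ladder}, the vertices and edges of a ladder are determined by these segments and the collapse maps between them. So the two ladders are isomorphic. Both are isometrically embedded, which gives the last statement.\qed

\begin{thm}\label{Yhyp}
The graph $Y$ is hyperbolic.
\end{thm}

\pf By Theorem~\ref{upstairs}, $Y^\circ$ is $\delta$-hyperbolic for some $\delta$. By Lemmas~\ref{ladder} and~\ref{lift}, every ladder $\Lambda(s^x,s^y)$ with $x$ and $y$ generic is $\delta$-hyperbolic.

For each vertex $p$ which is not a strip, choose a generic point $x_p$ whose section contains $p$. For two such vertices, choose a geodesic $L(p,q)=[p,q]$ in the ladder of the sections of $x_p$ and $x_q$. It is a geodesic of $Y$. For a strip, we use the paths chosen for a fixed neighbour which is not a strip, and add one edge. Condition i) of Theorem~\ref{guess} holds. It suffices to check condition ii) for vertices $p,q,r$ which are not strips.

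Let $s,t,u$ be the sections chosen for $p,q,r$, and let $m$ be their median. In every tree we have $[s_\mu,t_\mu]=[s_\mu,m_\mu]\cup[m_\mu,t_\mu]$. So, by Lemma~\ref{ladder}, every edge of $\Lambda(s,t)$ lies in $\Lambda(s,m)$ or in $\Lambda(m,t)$. These two ladders meet exactly in $m$. Hence $[p,q]$ contains a vertex $r'$ of $m$. Similarly, there are vertices $p'\in[q,r]$ and $q'\in[p,r]$ of $m$. Join $p'$, $q'$ and $r'$ by geodesics in $m$. This divides the triangle $pqr$ into four triangles.

The central triangle $p'q'r'$ lies in $\Lambda(s,t)$, so it is $\delta$-slim. For the triangle $pq'r'$, choose a geodesic $\kappa$ from $p$ to $q'$ in $\Lambda(s,m)$. Both $\kappa$ and the side $[p,q']$ lie in $\Lambda(s,u)$, so they are within $\delta$ of each other. The triangle formed by $\kappa$, $[p,r']$ and $[r',q']$ lies in $\Lambda(s,t)$, so it is $\delta$-slim. Therefore $pq'r'$ is $2\delta$-slim. The same holds for the triangles at $q$ and $r$.

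Let $a$ be a point of $[p,r']$. Passing through at most three of the four triangles, we find that $a$ is within $5\delta$ of $[p,r]\cup[r,q]$ or of $[r',q]$. In the second case $d(a,r')\leq5\delta$, since $[p,q]$ is a geodesic. The same argument applies to $[r',q]$. So every point of $[p,q]$ at distance more than $5\delta$ from $r'$ is within $5\delta$ of $[p,r]\cup[r,q]$. Every other point of $[p,q]$ is within $5\delta+1$ of such a point, or of $p$ or $q$. This proves condition ii).\qed

\begin{cor}\label{hatY}
The graph $\hY$ is hyperbolic.
\end{cor}

\pf The sections $s^\xi$ are isometrically embedded in $Y$, and so are uniformly quasiconvex. Apply Theorem~\ref{cone}.\qed

\section{Parabolic subgroups corresponding to pieces}
We now compare $\hY$ with $\kP(A)$. We write $\Stab(v)$ for the stabiliser of a vertex $v$ in $\Gamma$, and $\Pi_v$ for its stabiliser in $\Pi$.

\subsection{The twist of a vertex}
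Let $v\in T_c$, and let $D_c\in B_n$ be the Dehn twist about $c$. The lift of $D_c$ which is the identity on the piece $v$, away from its boundary, is an element $\tau_v\in\Gamma$ which centralises $\Pi_v$. The group $\Pi_v$ is non-elementary or infinite dihedral, so it has trivial centraliser in $\Pi$. Hence $\tau_v$ is the only element of the coset $\Pi D_c$ which centralises $\Pi_v$. It follows that $g\tau_vg^{-1}=\tau_{gv}$ for all $g\in\Gamma$.

Let $\xi_0$ be the cusp fixed by the boundary loop $\omega=u_1\cdots u_n$. Braids fix $\omega$, so $\Stab(\xi_0)=\langle\omega\rangle\times B_n$. The full twist $\Delta^2\in B_n$ acts on $\Pi$ as conjugation by $\omega^{\pm1}$, so it is the product of $\omega^{\pm1}$ and a central element of $\Gamma$. We define $\tau_{g\xi_0}=g\Delta^2g^{-1}$.

\begin{lem}\label{twist}
Let $m\neq0$. For every vertex $v$ of $\hY$, the centraliser of $\tau_v^m$ in $\Gamma$ is $\Stab(v)$. If $v\in T_c$, then every vertex of $T_c$ fixed by $\tau_v^m$ is within distance two of $v$.
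\end{lem}

\pf If $v$ is a cusp, then $\tau_v^m$ has the same centraliser as a non-trivial element of $\Pi_v$. Such an element fixes no other cusp, and $\Stab(v)$ centralises it. So the claim holds.

Let $v\in T_c$. The fixed set of $\tau_v^m$ is a subtree containing $v$. Let $v_1$ be the neighbour of $v$ across a line $\ell$. On the piece $v_1$, the twist $\tau_v$ agrees with a deck transformation $h$ which translates along $\ell$. If $v_1$ is not a strip, then $h^m$ fixes no other boundary line of $v_1$. If $v_1$ is a strip, it has one further neighbour $v_2$, which is not a strip. The shears across the two sides of the strip have the same sign, so $\tau_v$ agrees with $h^2$ on $v_2$. Then $h^{2m}$ fixes no further boundary line of $v_2$. This proves the second claim.

The element $\tau_v^m$ acts on $\Pi_{v_1}$ and $\Pi_{v_2}$ as conjugation by $h^m$ and $h^{2m}$, and so it centralises neither. An element which centralises $\Pi_{v'}$ fixes $v'$, the only vertex of $T_c$ fixed by that group. Therefore $v$ is the only vertex $v'\in T_c$ such that $\tau_v^m$ centralises $\Pi_{v'}$.

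Suppose that $g$ commutes with $\tau_v^m$. Its image in $B_n$ commutes with $D_c^m$, so $g$ preserves $c$. Since $\tau_v^m=\tau_{gv}^m$ centralises $\Pi_{gv}$, we have $gv=v$. Conversely, $\Stab(v)$ centralises $\tau_v$ because $g\tau_vg^{-1}=\tau_{gv}$.\qed

\begin{lem}\label{commute}
If $v$ and $v'$ are adjacent in $\hY$, or are the two neighbours of a strip in some $T_c$, then $\tau_v$ and $\tau_{v'}$ commute. Conversely, if $\tau_v$ and $\tau_{v'}$ commute, then $d_{\hY}(v,v')\leq5$.
\end{lem}

\pf For the first claim, we may assume that $v$ is not a cusp. By Lemma~\ref{twist}, it is enough to see that $\tau_v$ fixes $v'$. If both vertices lie in the same tree, we saw this in the previous proof. If they are joined by an edge with a witness, then $\tau_v$ fixes the witness and hence fixes $v'$. If $v'$ is a cusp, then $\tau_v$ is the identity on a horoball at $v'$.

Now suppose that $\tau_v$ and $\tau_{v'}$ commute, with $v\in T_c$ and $v'\in T_{c'}$. Then $D_c$ and $D_{c'}$ commute, so $\mu=c\cup c'$ is a multicurve. Each of the two twists fixes a vertex of $T_\mu$. As they commute, they have a common fixed vertex. Its images in $T_c$ and $T_{c'}$ are equal or adjacent in $Y$. By Lemma~\ref{twist}, they lie within distance two of $v$ and $v'$ respectively. So $d(v,v')\leq5$.

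If $v\in T_c$ and $v'=\xi$ is a cusp, then $\tau_v$ fixes $\xi$ by Lemma~\ref{twist}. So it fixes $s^\xi_c$, and $d(v,\xi)\leq3$. If both vertices are cusps, then $\tau_v$ fixes $v'$, and so $v=v'$.\qed

\subsection{The correspondence}
For $2\leq k\leq n-1$, let $c_k$ be the round curve surrounding $1,\dots,k$. Let $v_k^+\in T_{c_k}$ be the piece containing the base lift of $*$, and let $v_k^-$ be the adjacent piece whose stabiliser in $\Pi$ is $\Pi_k$. Every $\Gamma$-orbit of vertices of $\hY$ contains exactly one of the vertices $v_k^\pm$ and $\xi_0$. The strips occur when $e=2$, and form the orbit of $v_2^-$. For the other orbits, put
\[P(v_k^+)=B_k,\qquad P(v_k^-)=A_k,\qquad P(\xi_0)=B_n.\]

\begin{lem}\label{bij}
This assignment extends to a $\Gamma$-equivariant bijection $v\mapsto P(v)$ from the vertices of $\hY$ which are not strips to the vertices of $\kP(A)$. The elements $z_{P(v)}$ and $z_{P(v')}$ commute if and only if $\tau_v$ and $\tau_{v'}$ commute.
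\end{lem}

\pf We first check that $\Stab(v)$ normalises $P(v)$. This is clear for $\xi_0$. An element of $\Stab(v_k^+)$ is the product of a loop outside the disc bounded by $c_k$ and a braid which preserves $c_k$. The loop commutes with $B_k$, and the braid normalises it.

The group $\Pi_k$ is transitive on the edges of $T_{c_k}$ at $v_k^-$. So $\Stab(v_k^-)$ is generated by $\Pi_k$ and $\Stab(v_k^-)\cap\Stab(v_k^+)$. This intersection normalises both $\Pi_k$ and $B_k$. Hence $\Stab(v_k^-)$ normalises $\Pi_k\rtimes B_k$, and therefore $A_k$. So the equivariant extension is well defined, and it is surjective by (\ref{list}).

The twist $\tau_{v_k^+}$ is the full twist $\Delta_k^2\in B_k$, and $\tau_{v_k^-}=(u_1\cdots u_k)^{\pm1}\Delta_k^2$ is central in $\Pi_k\rtimes B_k$. So in every case $\tau_v^e$ is a non-trivial central element of $P(v)$, that is, a non-zero power of $z_{P(v)}$.

An element which normalises $P(v)$ conjugates $z_{P(v)}$ to $z_{P(v)}^{\pm1}$. The sign is positive, since the exponent sum $\Gamma\rightarrow B_n\rightarrow\ZZ$ is non-zero on $\tau_v$. So $\Stab(v)$ centralises $z_{P(v)}$. Conversely, an element which centralises $z_{P(v)}$ centralises $\tau_v^e$, and lies in $\Stab(v)$ by Lemma~\ref{twist}. Thus $z_{P(v)}$ and $\tau_v$ have the same centraliser. Applying this to $v$ and then to $v'$ gives the statement about commutation.

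If $P(v)=P(v')$, then $\tau_v^a=\tau_{v'}^b$ for some non-zero $a$ and $b$. Looking at the images in $B_n$, either both vertices are cusps or both lie in the same tree $T_c$. In either case $\tau_v^a$ centralises $\Pi_{v'}$, and the proof of Lemma~\ref{twist} gives $v=v'$.\qed

\begin{thm}\label{main}
The graph $\kP(A)$ is connected and quasi-isometric to $\hY$. In particular, it is hyperbolic.
\end{thm}

\pf Extend $P$ to strips as follows. If $v\in T_c$ is a strip, choose one of its two neighbours $v_1,v_2\in T_c$, say $v_1$, and put $P(v)=P(v_1)$. Any other neighbour $v'$ of $v$ in $\hY$ is a piece for a curve disjoint from $c$, and contains the whole strip. So $v'$ is not a strip, and it is also adjacent to $v_1$.

By Lemmas~\ref{commute} and~\ref{bij}, $P$ therefore sends adjacent vertices to equal or adjacent vertices. As $P$ is surjective, $\kP(A)$ is connected. By the same lemmas, adjacent vertices of $\kP(A)$ correspond to vertices of $\hY$ at distance at most five. Hence
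\[d_{\kP(A)}(P(v),P(v'))\leq d_{\hY}(v,v')\leq5\,d_{\kP(A)}(P(v),P(v'))+2.\]
The result follows from Corollary~\ref{hatY}.\qed

\section{Loxodromic elements}
The quasi-isometry of Theorem~\ref{main} is equivariant up to bounded error, so an element is loxodromic on $\kP(A)$ if and only if it is loxodromic on $\hY$.

Elements of $A$ are lifts to $\HH$ of homeomorphisms of $\Sigma$. By the Birman exact sequence, they define mapping classes of the surface $\Sigma_*$ obtained by removing a base point from $\Sigma$. The subgroup $\pi_1(\Sigma)$ acts by pushing this point.

\begin{lem}\label{pA}
An element of $A$ which is pseudo-Anosov on $\Sigma_*$ is loxodromic on $\kP(A)$. In particular, $\kP(A)$ has infinite diameter.
\end{lem}

\pf For $v\in T_c$, the element $\tau_v^e$ acts on $\Sigma_*$ as a product of non-zero powers of the twists about the components of the preimage of $c$, with the base point placed in the piece $v$. For a cusp $v$, it acts as a non-zero power of the twist about a curve surrounding the base point and one puncture. In both cases we obtain a non-trivial multitwist.

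Commuting multitwists have supports which do not cross. So, by Lemma~\ref{commute}, sending $v$ to a curve in the support of $\tau_v^e$ gives a coarsely Lipschitz and coarsely equivariant map from $\hY$ to the curve graph of $\Sigma_*$. The first claim follows from \cite[Proposition 4.6]{MM}. Pushing the base point around a loop which fills $\Sigma$ is pseudo-Anosov \cite{Kra}, which gives the second.\qed

\begin{thm}\label{NT}
Let $e=2$ and $g\in A$. Either a non-zero power of $g$ normalises a proper irreducible parabolic subgroup, or $g$ acts loxodromically on $\kP(A)$.
\end{thm}

\pf Suppose that the first alternative fails. An element which fixes a strip has a square which fixes its neighbours in the tree. So, by Lemma~\ref{bij}, no non-zero power of $g$ fixes a vertex of $\hY$. Let $b$ be the mapping class of $S$ induced by $g$.

\textit{Case 1:} $b$ is pseudo-Anosov. Then so is its lift to $\Sigma$. If $g$ is not pseudo-Anosov on $\Sigma_*$, then a power of $g$ preserves an essential curve of $\Sigma_*$. This curve must be inessential in $\Sigma$, so it surrounds the base point and one puncture. That power of $g$ then fixes a cusp of $\HH$, which is a contradiction. So Lemma~\ref{pA} applies.

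\textit{Case 2:} $b$ is periodic or reducible. After replacing $g$ by a power, we may assume that $b$ fixes a curve $c$. Then $g$ acts on $T_c$ by translation along an axis. The ends of the axis determine two points $\eta^\pm\in\partial\HH$, each fixed by $g$. Let $\gamma$ be the geodesic joining them. It does not represent a curve of $\kC$, since otherwise a power of $g$ would fix a vertex of $Y$. So all but countably many of its points are generic.

Make a small detour to the left at each point of $\Omega$ on $\gamma$. As in Lemma~\ref{lift}, each lift of the resulting path to $\widetilde S$ gives a line in $T^\circ_c$ which maps isomorphically onto the axis. These lines form one orbit under the kernel of $\Pi^\circ\rightarrow\Pi$.

We claim that this orbit does not depend on the hyperbolic structure on $O$. The geodesic $\gamma$ passes through a point of $\Omega$ if and only if the half-turn about that point exchanges $\eta^+$ and $\eta^-$. This condition does not involve the metric. So, as the metric varies along a path in Teichm\"uller space, $\gamma$ varies continuously and never moves across a point of $\Omega$. The detoured paths therefore form a continuous family in $\HH\setminus\Omega$, which proves the claim.

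The element $g$ preserves orientation, fixes $\eta^\pm$, and carries one hyperbolic structure to another. By the claim, it has a lift $g^\circ\in\Gamma^\circ$ which translates along one of these lines in $T^\circ_c$.

No non-zero power of $g^\circ$ fixes a surviving curve, because no such power of $g$ fixes a vertex of $Y$. A power which fixed any other essential curve of $S_*$ would fix a cusp of $\widetilde S$. It would then fix the vertex of $T^\circ_c$ containing that cusp, which is impossible. Hence $g^\circ$ is pseudo-Anosov on $S_*$. It is loxodromic on the curve graph of $S_*$, and so on the subgraph $Y^\circ$.

Choose a vertex $v^\circ$ on the line preserved by $g^\circ$ whose image $v\in T_c$ is not a strip. Apply Lemma~\ref{lift} to a segment of $\gamma$ with generic end points in the pieces $v$ and $g^kv$. This gives
\[d_Y(v,g^kv)=d_{Y^\circ}(v^\circ,(g^\circ)^kv^\circ)\]
for every $k$. So $g$ is loxodromic on $Y$.

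It remains to pass to $\hY$. Let $\ell$ be a $g$-invariant quasi-geodesic in $Y$ through $v$. Its image in $\kC$ is bounded, since $b$ fixes $c$. Nearest point projection $\pi:Y\rightarrow\ell$ is coarsely Lipschitz, by Theorem~\ref{Yhyp}. Take two vertices of a section $s^\xi$ and join them by a geodesic in $s^\xi$. If their projections are far apart, then this geodesic passes uniformly close to both projections. But $s^\xi$ maps isometrically onto $\kC$, where $\ell$ has bounded image. So the diameter of $\pi(s^\xi)$ is bounded independently of $\xi$. Therefore $\pi$ extends to a coarsely Lipschitz map $\hY\rightarrow\ell$, and $g$ is loxodromic on $\hY$.\qed

\section{Examples}
\begin{exm}\label{exm1}
Let $e=2$ and $n\geq5$. We show that the map to the curve graph of $\Sigma_*$ in the proof of Lemma~\ref{pA} is not a quasi-isometric embedding.

The deck involution $\iota$ of $\Sigma\rightarrow O$ acts non-trivially on the projective measured laminations of $\Sigma$. Attracting laminations of pseudo-Anosov classes are dense, so there is a pseudo-Anosov class $f$ whose attracting lamination is not preserved by $\iota$. For any curve $a_0$ and large $k$, the simple closed curves $a=f^k(a_0)$ and $\iota(a)$ then fill $\Sigma$.

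Let $h\in\pi_1(\Sigma)\subset A$ represent $a$. On $\Sigma_*$ it acts as a multitwist, so it has bounded orbits in the curve graph. On the other hand, the preimage in $\Sigma$ of any $c\in\kC$ is $\iota$-invariant, so it crosses $a$. Hence no non-zero power of $h$ fixes a vertex of $Y$, and none fixes a cusp. By Theorem~\ref{NT}, $h$ is loxodromic on $\kP(A)$.
\end{exm}

\begin{exm}\label{exm2}
Page's decomposition of a self-crossing arc \cite{Page} gives explicit paths in $\kP(A)$. Let $\xi$ and $\xi'$ be cusps, joined by a path whose image $\gamma$ in $O$ misses the cone points and has $m$ transverse self-crossings. Let $t_1$ be minimal such that $\gamma(t_1)=\gamma(t_2)$ for some $t_2<t_1$. Then $\gamma$ is homotopic to the concatenation of
\[\gamma|_{[0,t_1]}\,(\gamma|_{[0,t_2]})^{-1}\qquad\text{and}\qquad\gamma|_{[0,t_2]}\,\gamma|_{[t_1,1]}.\]
The first path can be made simple, and the second has fewer than $m$ self-crossings. So $\gamma$ is a concatenation of at most $m+1$ simple paths from $\infty$ to $\infty$.

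Each of these misses some curve of $\kC$, so each of its lifts joins two cusps of a single piece. It follows that the parabolic subgroups $P(\xi)$ and $P(\xi')$, both conjugate in $\Gamma$ to $B_n$, are at distance at most $2(m+1)$ in $\kP(A)$.
\end{exm}

\end{document}
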